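\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\LagRel}{\textup{\textsc{LagRel}}}

\title[A Dichotomy for the Composition of Lagrangian Relations]{A Dichotomy for the Composition of Lagrangian Relations in Super Hilbert Spaces}
\author{Claude}
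\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine what the composition of two Lagrangian relations between super Hilbert spaces can be when each factor varies in its Hilbert--Schmidt class. Either a certain operator is Fredholm and all compositions are Lagrangian, or the generic composition is zero and every closed isotropic subspace is the closure of a composition. In the second case, we describe exactly which subspaces occur. As an application, we classify the maximal categories of Lagrangian relations that are closed under direct sums and contain Ludewig's category of split and graphical Lagrangians. They are parametrized by the intervals containing zero (the symmetric ones, over the real numbers).
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the composition of Lagrangian relations $L_{01}\subset \Pi V_0\oplus V_1$ and $L_{12}\subset \Pi V_1\oplus V_2$ between super Hilbert spaces. Such relations describe the boundary values of a free fermion on a bordism, and composition corresponds to gluing. The composition is always isotropic, but in infinite dimensions it need not be Lagrangian. A functorial field theory therefore needs a class of relations on which composition is well behaved.

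Ludewig \cite{Lud} writes the two relations as graphs of unitaries $u$ and $v$, and considers their blocks $u_{11}\colon V_1^+\to V_1^-$ and $v_{11}\colon V_1^-\to V_1^+$. His main result \cite[Theorem~2.20]{Lud} says that the composition is Lagrangian if $1-v_{11}u_{11}$ and $1-u_{11}v_{11}$ have closed range. From this he obtains a category $\LagRel$ of polarized super Hilbert spaces, whose morphisms are either split or graphical. Related closedness conditions appear in \cite{KL,LR}.

For a single pair, more is known. In the language of Dirac structures, Kurula, Zwart, van der Schaft and Behrndt \cite{KZSB} gave a necessary and sufficient condition, consisting of two range inclusions. Their criterion does not say what the composition is when it fails. Nor does it say which pairs can be used in a category, where a polarization fixes a Lagrangian only up to Hilbert--Schmidt perturbations. We answer both questions.

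Our main result is a dichotomy for such perturbations of an arbitrary pair. If $1-v_{11}u_{11}$ is Fredholm, all perturbed pairs have Lagrangian composition. Otherwise, \emph{every} closed isotropic subspace of $\Pi V_0\oplus V_2$ is the closure of the composition of an arbitrarily small perturbation, and the generic composition is $\{0\}$. That a composition can be zero was noted in \cite{Lud,LR}; the phenomenon goes back to von Neumann's theorem on operator domains \cite{vN}. For the related operation of compression, the failure of self-adjointness in infinite codimension is studied in \cite{Arl,CD}. To our knowledge, the dichotomy itself is new.

One might still hope to extend composition to all Lagrangian relations by some other rule. We show that no associative rule does this, and then find all maximal substitutes. This requires the Potapov transform, which Neretin \cite{Ner} used to construct categories of linear relations in polarized spaces.

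The paper is organized around three results.
\begin{enumerate}
\item In Section~\ref{SecPairs}, we describe the composition of an arbitrary pair in terms of the contraction $v_{11}u_{11}$ (Theorem~\ref{ThmPair}). We also show that Ludewig's hypothesis is equivalent to stability under finite rank perturbations (Proposition~\ref{PropConverse}).
\item In Section~\ref{SecDichotomy}, we prove the dichotomy, with an exact description of the compositions in the non-Fredholm case (Theorem~\ref{ThmDichotomy}).
\item In Section~\ref{SecCategories}, we consider categories of Lagrangian relations that contain $\LagRel$ and are closed under direct sums. Each of them lies in a maximal one, and we list the maximal ones explicitly (Theorem~\ref{ThmClassification}).
\end{enumerate}
All Hilbert spaces are separable, over $\K=\R$ or $\C$. We do not treat the Clifford-linear variants of \cite[Section~3.2]{Lud}.

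\section{Composition of arbitrary Lagrangian relations}\label{SecPairs}

In this section, we study a fixed pair of Lagrangian relations, on which we impose no hypothesis.

\subsection{Notation}

Let $V=V^+\oplus V^-$ be a super Hilbert space with grading operator $\Gamma$, and let $\Pi V$ be the same space with grading operator $-\Gamma$. A subspace $L$ is \emph{isotropic} if the form $B(x,y)=\langle\Gamma x,y\rangle$ vanishes on it, and \emph{Lagrangian} if $\Gamma L=L^\perp$. The Lagrangians are the graphs of unitaries $u\colon V^+\to V^-$ \cite[Section~2.2]{Lud}. The orthogonal projection onto $L=\graph(u)$ satisfies
\begin{equation}\label{EqProjection}
P_L=\frac12\begin{pmatrix}1&u^*\\u&1\end{pmatrix},\qquad 1-P_L=\Gamma P_L\Gamma,\qquad 2\|P_L\Gamma x\|^2=\|ux^+-x^-\|^2 .
\end{equation}

We fix a Schatten ideal $\I$, allowing the trace class and the compact operators. The choice in \cite{Lud} is the Hilbert--Schmidt ideal. We write $A\equiv A'$ if $A-A'\in\I$, and call two closed subspaces \emph{close} if their projections are congruent in this sense.

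A \emph{Lagrangian relation} $V_0\to V_1$ is a Lagrangian in $\Pi V_0\oplus V_1$. Its projections to $V_0$ and $V_1$ are its domain and its range. Throughout, $L_{01}=\graph(u)$ and $L_{12}=\graph(v)$ are Lagrangian relations, with
\[
u=\begin{pmatrix}u_{00}&u_{01}\\u_{10}&u_{11}\end{pmatrix}\colon V_0^-\oplus V_1^+\to V_0^+\oplus V_1^-,\qquad
v=\begin{pmatrix}v_{11}&v_{12}\\v_{21}&v_{22}\end{pmatrix}\colon V_1^-\oplus V_2^+\to V_1^+\oplus V_2^- .
\]
Their composition is
\[
N=L_{12}\circ L_{01}=\{(x_0,x_2)\mid (x_0,x_1)\in L_{01}\text{ and }(x_1,x_2)\in L_{12}\text{ for some }x_1\}.
\]

We use Douglas' lemma \cite{Dou}. For bounded operators $A$, $A'$ with the same target, it says that the following are equivalent: $\ran A\subset\ran A'$; $AA^*\le\lambda A'A'^*$ for some $\lambda>0$; $A=A'C$ for some bounded $C$.

\subsection{Composition in terms of one contraction}

Let $E=V_0^-\oplus V_2^+$ and $F=V_0^+\oplus V_2^-$ be the even and odd parts of $\Pi V_0\oplus V_2$. Applying first $u$ and then $v$ gives a unitary $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\colon V_1^+\oplus E\to V_1^+\oplus F$, where
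\[
a=v_{11}u_{11},\qquad b=\begin{pmatrix}v_{11}u_{10}&v_{12}\end{pmatrix},\qquad
c=\begin{pmatrix}u_{01}\\v_{21}u_{11}\end{pmatrix},\qquad
d=\begin{pmatrix}u_{00}&0\\v_{21}u_{10}&v_{22}\end{pmatrix}.
\]
In particular, $bb^*=1-aa^*$ and $c^*c=1-a^*a$. Since $a$ is a contraction, $\ker(1-a)=\ker(1-a^*)$.

Vectors $e\in E$ and $f\in F$ satisfy $e+f\in N$ if and only if $U(x,e)=(x,f)$ for some $x\in V_1^+$, and then $\|e\|=\|f\|$. So $N$ is isotropic. It is the graph of an isometry $w$ from $N^+$ onto $N^-$, where
\begin{equation}\label{EqDomains}
N^+=\{e\in E\mid be\in\ran(1-a)\},\qquad N^-=\{f\in F\mid c^*f\in\ran(1-a^*)\}.
\end{equation}
The second formula is obtained by using $U^*$ in place of $U$. Finally, define the closed subspace
\[
\mathcal D(a)=\big\{y\mid (1-a^*a)^{1/2}x_n\to y\text{ and }(1-a)x_n\to0\text{ for some sequence }(x_n)\big\}.
\]

\begin{Theorem}\label{ThmPair}
For any pair of Lagrangian relations, the following holds.
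\begin{enumerate}
\item[(a)] $N$ is Lagrangian if and only if, for some $t\in(0,1)$, the operator $t-a$ is invertible and $\|(t-a)^{-1}\|\le(1-t)^{-1}$.
\item[(b)] The even and odd parts of $(N+\Gamma N)^\perp$ are isometric to $\mathcal D(a^*)$ and $\mathcal D(a)$. Hence $\overline N$ is Lagrangian if and only if both spaces vanish, and $N$ is contained in a Lagrangian if and only if they have the same dimension.
\item[(c)] For $e\in N^+$, we have $we=\lim_{r\uparrow1}\big(d+c(1-ra)^{-1}b\big)e$. If $N$ is Lagrangian, the convergence is in operator norm.
\end{enumerate}
\end{Theorem}

Part~(a) is a spectral form of the criterion of \cite{KZSB}, which amounts to $N^+=E$ and $N^-=F$ in \eqref{EqDomains}. The space $\mathcal D(a)$ is the usual obstruction to closability, compare \cite{Ando}. Radial limits as in~(c) are familiar from Carath\'eodory--Julia theory \cite{AMY}.

\begin{proof}
(a) By \eqref{EqDomains} and Douglas' lemma, $N$ is Lagrangian if and only if
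\[
1-aa^*\le\lambda(1-a)(1-a)^*\qquad\text{and}\qquad 1-a^*a\le\lambda(1-a)^*(1-a)
\]
for some $\lambda>0$. Put $\lambda=t/(1-t)$. The identity
\[
(t-a)(t-a)^*-(1-t)^2=t(1-a)(1-a)^*-(1-t)(1-aa^*)
\]
and its analogue for $a^*$ show that these inequalities hold exactly when $t-a$ and its adjoint are bounded below by $1-t$.

(b) We have $N+\Gamma N=N^+\oplus N^-$, and $N^+$ is the projection to $E$ of the kernel of the row operator $(1-a,\,-b)$. The orthogonal complement of this kernel is the closure of the range of the adjoint. Thus, for $\xi\in E$,
\begin{equation}\label{EqOrthogonal}
\xi\perp N^+\quad\Longleftrightarrow\quad \inf_x\big(\|(1-a^*)x\|+\|b^*x-\xi\|\big)=0 .
\end{equation}
Since $|b^*|=(1-aa^*)^{1/2}$, the partial isometry in the polar decomposition of $b^*$ maps $\mathcal D(a^*)$ isometrically onto $E\cap(N^+)^\perp$. The odd part is treated in the same way, using $U^*$. The last assertion follows because the Lagrangians containing $N$ are the graphs of the unitary extensions of $w$.

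(c) A telescoping sum gives $\sum_{n\ge0}\|ca^ny\|^2\le\|y\|^2$. By Cauchy--Schwarz, $\|c(1-ra)^{-1}\|\le(1-r)^{-1/2}$. If $(1-a)x=be$, then $we=de+cx$, so
\[
\big\|we-\big(d+c(1-ra)^{-1}b\big)e\big\|=(1-r)\big\|c(1-ra)^{-1}ax\big\|\le(1-r)^{1/2}\|x\| .
\]
If $N$ is Lagrangian, Douglas' lemma lets us choose $x$ as a bounded linear function of $e$.
\end{proof}

\begin{Remark}\label{RemClosedRange}
Both $b^*$ and $c$ vanish on $\ker(1-a)=\ker(1-a^*)$. If $1-a$ has closed range, \eqref{EqDomains} therefore gives $N^+=E$ and $N^-=F$. So $N$ is Lagrangian, and $w=d+cXb$ with $X$ the generalized inverse of $1-a$. This recovers the criterion of \cite[Theorem~2.20]{Lud}.
\end{Remark}

\subsection{Fredholm pairs}

\begin{Definition}[Fredholm pair]
We call $(L_{01},L_{12})$ a \emph{Fredholm pair} if $1-a$ is Fredholm.
\end{Definition}

We will use the operator
\[
\sigma\colon L_{01}\oplus L_{12}\to V_1,\qquad \big((x_0,x_1),(x_1',x_2)\big)\mapsto x_1-x_1',
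\]
from \cite{LR}. Its range is $\ran L_{01}+\dom L_{12}$, and its kernel is the fiber product of the two relations. By \eqref{EqProjection},
\begin{equation}\label{EqSigma}
2\|\sigma^*\Gamma z\|^2=\|uz^+-z^-\|^2+\|vz^--z^+\|^2,\qquad z\in V_1 .
\end{equation}

\begin{Lemma}\label{LemFredholm}
The following are equivalent.
\begin{enumerate}
\item[(i)] The pair is not Fredholm.
\item[(ii)] There are orthonormal sequences $x_n\in V_1^+$ and $y_n\in V_1^-$ with $ux_n-y_n\to0$ and $vy_n-x_n\to0$.
\item[(iii)] $\ran L_{01}+\dom L_{12}$ has infinite codimension in $V_1$.
\end{enumerate}
For a Fredholm pair, the surjection $\ker\sigma\to N$ has finite-dimensional kernel.
\end{Lemma}

\begin{proof}
Assume (i). As $\ker(1-a)=\ker(1-a^*)$, the operator $1-a$ has non-closed range or infinite-dimensional kernel. So $(1-a)x_n\to0$ for an orthonormal sequence $x_n$. Then $\|u_{11}x_n\|\to1$ and $\|v_{11}u_{11}x_n\|\to1$, whence $u_{01}x_n\to0$ and $v_{21}u_{11}x_n\to0$. The sequence $u_{11}x_n$ tends weakly to zero. After passing to a subsequence, the Gram--Schmidt process therefore gives an orthonormal sequence $y_n$ with $y_n-u_{11}x_n\to0$. This proves (ii).

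Condition (iii) holds if and only if $\sigma^*\Gamma z_n\to0$ for some orthonormal sequence $z_n$. By \eqref{EqSigma}, it follows from (ii). Conversely, for such a sequence, \eqref{EqSigma} gives $\|z_n^+\|^2\to\frac12$ and $(1-a)z_n^+\to0$. Since $z_n^+\to0$ weakly, (i) follows.

Finally, the kernel of $\ker\sigma\to N$ consists of the $z$ with $(0,z)\in L_{01}$ and $(z,0)\in L_{12}$. By \eqref{EqSigma}, this is $\Gamma\ker\sigma^*$, which is finite-dimensional if (iii) fails.
\end{proof}

The next result is a converse to Ludewig's theorem. We regard $\K$ as a purely even space. For a grading-preserving unitary $g$ of $V_1\oplus\K$, put
\[
N_g=(L_{12}\oplus\id_\K)\circ\graph(g)\circ(L_{01}\oplus\id_\K).
\]

\begin{Proposition}\label{PropConverse}
\leavevmode
\begin{enumerate}
\item[(a)] $1-a$ has closed range if and only if $N_g$ is Lagrangian whenever $g-1$ has finite rank.
\item[(b)] $1-a$ is Fredholm if and only if $N_g$ is Lagrangian whenever $g\equiv1$.
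\end{enumerate}
\end{Proposition}

\begin{proof}
Absorb $\graph(g)$ into the right factor. The contraction of the resulting pair differs from $a\oplus0$ by an operator of finite rank in case~(a), and by a compact operator in case~(b). Such perturbations preserve closed range and the Fredholm property, respectively. So Remark~\ref{RemClosedRange} gives both ``only if'' statements.

Suppose that $\ran(1-a)$ is not closed. Choose a unit vector $\zeta$ in its closure but outside $\ran(1-a)$, and let $g$ be the reflection that exchanges $\zeta$ and $1\in\K$. An element of $N_g$ arises from $(x_0,x_1)\in L_{01}$ and $(x_1',x_2)\in L_{12}$ with $g(x_1,\tau)=(x_1',\tau')$. This last equation means
\[
\tau'=\langle\zeta,x_1\rangle,\qquad x_1'=x_1+(\tau-\tau')\zeta .
\]
If $N_g$ were Lagrangian, it would have an element with $x_0^-=0$, $x_2^+=0$ and $\tau'=1$. For this element, $x_1'^+=ax_1^+$, so $(1-a)x_1^+=(1-\tau)\zeta$. By the choice of $\zeta$, this forces $x_1^+\in\ker(1-a)=\ran(1-a)^\perp$. Hence $\tau'=0$, a contradiction. This proves (a).

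For (b), it remains to treat the case where $\ker(1-a)$ is infinite-dimensional. Choose a unitary $g_0$ of $V_1$ that is the identity on $\ker(1-a)^\perp$, with $g_0-1$ of trace class and infinite rank. The pair $(\graph(g_0)\circ L_{01},L_{12})$ has contraction $ag_0^{-1}$. The subspace $\ker(1-a)$ reduces $1-ag_0^{-1}$, which is compact of infinite rank there and thus has non-closed range. Now apply (a) to this pair.
\end{proof}

\section{Composition within closeness classes}\label{SecDichotomy}

In this section, we let both relations vary and determine the resulting compositions.

\subsection{The dichotomy}

Let $[L]$ be the set of Lagrangians close to $L$, with the metric $\|P_{L'}-P_{L''}\|_\I$. By \eqref{EqProjection}, this metric is equivalent to the $\I$-distance of the corresponding unitaries, and it is complete. Put $\mathcal P=[L_{01}]\times[L_{12}]$.

\begin{Definition}[admissible subspace]
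A subspace of $\Pi V_0\oplus V_2$ is \emph{admissible} if it is isotropic and of the form $\ran(\gamma_0,\gamma_2)$, where $\gamma_i\colon Z\to V_i$, $i=0,1,2$, are bounded operators on a Hilbert space $Z$ such that
\begin{equation}\label{EqAdmissible}
(1-P_{L_{01}})(\gamma_0,\gamma_1)\equiv0,\qquad (1-P_{L_{12}})(\gamma_1,\gamma_2)\equiv0 .
\end{equation}
\end{Definition}

Both admissibility and the Fredholm property depend only on $\mathcal P$.

\begin{Theorem}\label{ThmDichotomy}
If $(L_{01},L_{12})$ is a Fredholm pair, then the composition of every pair in $\mathcal P$ is a Lagrangian close to $L_{12}\circ L_{01}$. If it is not a Fredholm pair, then the following holds.
\begin{enumerate}
\item[(a)] The compositions of pairs in $\mathcal P$ are exactly the admissible subspaces. Each of them is the composition of a dense set of pairs in $\mathcal P$.
\item[(b)] Every closed isotropic subspace of $\Pi V_0\oplus V_2$ is the closure of the composition for a dense set of pairs in $\mathcal P$.
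\item[(c)] The pairs with composition $\{0\}$ form a dense $G_\delta$ subset of $\mathcal P$.
\item[(d)] Every isotropic subspace of $\Pi V_0\oplus V_2$ that is the range of a bounded operator is the composition of pairs arbitrarily near $(L_{01},L_{12})$ in operator norm.
\end{enumerate}
\end{Theorem}

In particular, unless $V_0=V_2=0$, the Fredholm condition is necessary and sufficient for composition to be defined on $\mathcal P$, and even for it to be defined near a single point of $\mathcal P$.

The proof has two steps. We first perturb the pair so that the two relations share an infinite-dimensional subspace $K\subset V_1$. We then couple $K$ weakly to the remaining variables, so that the matching condition on $K\oplus\Gamma K$ imposes any prescribed isotropic relation on them.

\subsection{Perturbations of Lagrangians}

We need three lemmas. In the first and the third, $\I$ may also be the space of all bounded operators, with the operator norm.

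\begin{Lemma}\label{LemGraph}
Let $G\subset V$ be a Lagrangian and let $s$ be a bounded skew-adjoint operator on $G$. Then $G_s=\{x+\Gamma sx\mid x\in G\}$ is a Lagrangian. If $s\in\I$, then $\|P_{G_s}-P_G\|_\I\le2\|s\|_\I$.
\end{Lemma}

\begin{proof}
We have $G_s^\perp=\{\Gamma y-s^*y\mid y\in G\}=\Gamma G_s$. Put $A=(1-P_G)P_{G_s}=\Gamma sP_GP_{G_s}$. Then $P_{G_s}-P_G=A-\Gamma A\Gamma$, which gives the estimate.
\end{proof}

\begin{Lemma}\label{LemCommon}
Suppose that $(L_{01},L_{12})$ is not Fredholm. Then there are pairs $(L_{01}',L_{12}')$, arbitrarily near it in trace norm, with $0\oplus K\subset L_{01}'$ and $K\oplus0\subset L_{12}'$ for an infinite-dimensional closed isotropic subspace $K\subset V_1$.
\end{Lemma}

\begin{proof}
Let $e_n$ and $e_n'$ be orthonormal sequences in a Hilbert space with $\sum\|e_n-e_n'\|\le\varepsilon<1/8$. We claim that there is a unitary $g$ with $ge_n=e_n'$ and $\|g-1\|_1=O(\varepsilon)$. Let $P$ and $P'$ project onto the closed spans of the two sequences. Let $J$ be the partial isometry with $Je_n=e_n'$ and $J^*J=P$. Both $J-P$ and $(1-P)P'$ have trace norm at most $\varepsilon$. Hence
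\[
T=J+(1-P')(1-P)=1+(J-P)-P'(1-P)
\]
satisfies $\|T-1\|_1\le2\varepsilon$. Moreover, $Te_n=e_n'$ and $T^*e_n'=e_n$. So $g=T(T^*T)^{-1/2}$ proves the claim.

Now take the sequences of Lemma~\ref{LemFredholm}\,(ii). Passing to a subsequence, we may assume that $\sum(\|ux_n-y_n\|+\|vy_n-x_n\|)\le\varepsilon$. By the claim, there are unitaries $u'$ and $v'$, at trace norm distance $O(\varepsilon)$ from $u$ and $v$, with $u'x_n=y_n$ and $v'y_n=x_n$. Let $L_{01}'$ and $L_{12}'$ be their graphs, and let $K$ be the closed span of the vectors $x_n+y_n$.
\end{proof}

\begin{Lemma}\label{LemRealization}
Let $G\subset V$ be a Lagrangian, and let $\delta\colon Z\to V$ be a bounded operator with isotropic range and $(1-P_G)\delta\in\I$. Let $K$ be an infinite-dimensional Hilbert space. Then there are $\theta\colon G\to K$ and $s=-s^*\colon K\to K$ in $\I$, of arbitrarily small $\I$-norm, such that
\begin{equation}\label{EqRealization}
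\ran\delta=\{q-\Gamma\theta^*k\mid q\in G,\ k\in K,\ \theta q+sk=0\}.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $G\ne0$. Write $\delta=\alpha+\Gamma\beta$ with $\alpha,\beta\colon Z\to G$. Then $\beta\in\I$, and isotropy means $\alpha^*\beta+\beta^*\alpha=0$. Identify $K$ with $G\oplus Z\oplus\ell^2(\mathbb N_0,G)$. On the last summand, let $S$ be the right shift, and let $j\colon G\to\ell^2(\mathbb N_0,G)$ be the inclusion of the zeroth entry. Define
\[
\theta_1q=(-q,0,0),\qquad
s_1=\begin{pmatrix}0&\alpha&-j^*\\-\alpha^*&\alpha^*\beta&\beta^*j^*\\ j&-j\beta&S-S^*\end{pmatrix}=-s_1^* .
\]
We solve $\theta_1q+s_1(y,z,\omega)=0$. The third row reads
\[
j(y-\beta z)+(S-S^*)\omega=0 .
\]
Its entries with $n\ge1$ say $\omega_{n-1}=\omega_{n+1}$. As $\omega$ is square-summable, $\omega=0$, and then $y=\beta z$. The second row now holds automatically, and the first says $q=\alpha z$. So the solutions are
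\begin{equation}\label{EqSolutions}
q=\alpha z,\qquad k=(\beta z,z,0),\qquad z\in Z .
\end{equation}
For these, $q-\Gamma\theta_1^*k=\delta z$. Thus $(\theta_1,s_1)$ satisfies \eqref{EqRealization}.

It remains to make the operators small. Choose injective positive trace class operators $\Lambda_0$ on $G$ and $\Lambda_2$ on $\ell^2(\mathbb N_0,G)$. Put $\Lambda_1=(\beta\beta^*+\Lambda_0^2)^{1/2}$. This is the modulus of the column operator with entries $\beta^*$ and $\Lambda_0$, so it is injective and lies in $\I$. By Douglas' lemma, $\ran\beta\subset\ran\Lambda_1$. Set
\[
\Lambda=\varepsilon\diag(\Lambda_1,1,\Lambda_2),\qquad \theta=\Lambda\theta_1,\qquad s=\Lambda s_1\Lambda .
\]
Every entry of $\theta$ and $s$ contains one of the factors $\Lambda_1$, $\Lambda_2$, $\beta$. So both operators lie in $\I$, and their norms tend to zero with $\varepsilon$. Since $\Lambda$ is injective, $\theta q+sk=0$ is equivalent to $\theta_1q+s_1\Lambda k=0$. Also $\theta^*k=\theta_1^*\Lambda k$. All vectors $(\beta z,z,0)$ in \eqref{EqSolutions} lie in $\ran\Lambda$, so the right-hand side of \eqref{EqRealization} is unchanged.
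\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDichotomy}]
Moving within $\mathcal P$ changes $a$, $b$, $c$, $d$ by elements of $\I$. If $1-a$ is Fredholm, it remains so, and its generalized inverse $X$ changes by an element of $\I$, because inverses modulo $\I$ are unique. By Remark~\ref{RemClosedRange}, all compositions are Lagrangian and their unitaries $d+cXb$ are congruent. From now on, suppose that the pair is not Fredholm.

(a) The composition of a pair in $\mathcal P$ is admissible: take $Z$ to be the fiber product and $\gamma_i$ the projections. Conversely, let $\ran(\gamma_0,\gamma_2)$ be admissible. Since our hypotheses depend only on $\mathcal P$, it suffices to realize this subspace by pairs arbitrarily near $(L_{01},L_{12})$. By Lemma~\ref{LemCommon}, we may assume that $0\oplus K\subset L_{01}$ and $K\oplus0\subset L_{12}$, with $K$ as in that lemma.

Let $\Gamma_1$ be the grading operator of $V_1$, and put $W=(K\oplus\Gamma_1K)^\perp\subset V_1$. The orthogonal complement of $K$ in either relation is also orthogonal to $\Gamma_1K$. Hence
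\[
L_{01}=G_0\oplus K,\qquad L_{12}=K\oplus G_2
\]
for Lagrangians $G_0\subset\Pi V_0\oplus W$ and $G_2\subset\Pi W\oplus V_2$. Consider
\[
G=G_0\oplus G_2\subset V:=\Pi V_0\oplus W\oplus\Pi W\oplus V_2,\qquad
\delta=(\gamma_0,P_W\gamma_1,P_W\gamma_1,\gamma_2)\colon Z\to V .
\]
The range of $\delta$ is isotropic, because the contributions of $W$ and $\Pi W$ to $B$ cancel. By \eqref{EqAdmissible}, $(1-P_G)\delta\in\I$. Let $\theta=(\theta_0,\theta_2)\colon G_0\oplus G_2\to K$ and $s$ be given by Lemma~\ref{LemRealization}. Writing $\Gamma$ for the grading operator of $V$, define
\begin{align*}
L_{01}'&=\big\{(q_0-\Gamma\theta_0^*k)+\big(k+\Gamma_1(\theta_0q_0+sk)\big)\mid q_0\in G_0,\ k\in K\big\},\\
L_{12}'&=\big\{(q_2-\Gamma\theta_2^*k')+(k'-\Gamma_1\theta_2q_2)\mid q_2\in G_2,\ k'\in K\big\}.
\end{align*}
These are obtained from $L_{01}$ and $L_{12}$ as in Lemma~\ref{LemGraph}, using the skew-adjoint operators $\left(\begin{smallmatrix}0&-\theta_0^*\\\theta_0&s\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-\theta_2^*\\\theta_2&0\end{smallmatrix}\right)$. The last sign in $L_{12}'$ comes from the grading of $\Pi V_1$. So $(L_{01}',L_{12}')$ lies in $\mathcal P$ and is as near to the given pair as we wish.

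Two elements of $L_{01}'$ and $L_{12}'$ have the same component in $K\oplus\Gamma_1K$ if and only if $k=k'$ and $\theta q+sk=0$, where $q=(q_0,q_2)$. Their remaining components form the vector $q-\Gamma\theta^*k\in V$. By \eqref{EqRealization}, these vectors fill out exactly $\ran\delta$. On $\ran\delta$, the components in $W$ and $\Pi W$ agree automatically. Therefore $L_{12}'\circ L_{01}'=\ran(\gamma_0,\gamma_2)$.

(b) Let $Z$ be a closed isotropic subspace. Take $\gamma_1=0$, and let $(\gamma_0,\gamma_2)$ be a trace class operator on $Z$ with dense range. Then \eqref{EqAdmissible} holds, and (a) applies.

(c) The set is dense by (a). A composition is zero if and only if the infimum in \eqref{EqOrthogonal} vanishes for all $\xi$ in a countable dense subset of $E$. Each infimum is a nonnegative upper semicontinuous function on $\mathcal P$, so its zero set is a $G_\delta$.

(d) Repeat the construction in (a) with $\gamma_1=0$ and with $\I$ replaced by all bounded operators. Condition \eqref{EqAdmissible} is then empty.
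\end{proof}

\begin{Remark}
If $V_1^+$ and $V_1^-$ are infinite-dimensional, there are non-Fredholm pairs of the form $(G_0\oplus K,K\oplus G_2)$, for any $V_0$ and $V_2$. By (d), the compositions of Lagrangian relations through $V_1$ are then precisely the isotropic ranges of bounded operators.
\end{Remark}

\section{Maximal categories of Lagrangian relations}\label{SecCategories}

In this section, we determine how far the category $\LagRel$ can be enlarged.

\subsection{Lagrangian categories}

In finite dimensions, composition is always defined; see \cite{FS} for a categorical treatment. In infinite dimensions, no modification of it can be.

\begin{Proposition}
Let $V^+$ and $V^-$ be infinite-dimensional. There is no associative product $*$ on the set of Lagrangian relations $V\to V$ that agrees with composition whenever one factor is the graph of a grading-preserving unitary.
\end{Proposition}

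\begin{proof}
Write $V=\K e\oplus V'$ with $e$ even, and let $g=1\oplus(-1)$. Let $L$ be the sum of a Lagrangian in $\Pi V'$ and one in $\Pi\K e\oplus V$. Let $M$ be the sum of a Lagrangian in $\Pi V$ and one in $V$. Then $L\circ\graph(g)=L$ and $\graph(-1)\circ M=M$. By associativity, the Lagrangian $M*L$ is invariant under $g\oplus1$ and $1\oplus(-1)$, hence under the projection onto $(e,0)$. This vector is not isotropic, so it is orthogonal to $M*L$. Being homogeneous, it is also orthogonal to $\Gamma(M*L)$, a contradiction.
\end{proof}

We therefore have to restrict the morphisms, and recall the definitions of \cite[Section~3.1]{Lud}. A \emph{sub-Lagrangian} is a closed isotropic subspace $L_V\subset V$ for which $R_V=(L_V\oplus\Gamma L_V)^\perp$ is finite-dimensional. A \emph{polarization} is a closeness class of sub-Lagrangians, and direct sums carry the sum polarization. We choose a representative $L_V$ for each polarized space and abbreviate $L_{V_i}$ to $L_i$.

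A Lagrangian relation $V_0\to V_1$ is \emph{split} if it is close to $\Gamma L_0\oplus L_1$. It is \emph{graphical} if it is the graph of a grading-preserving unitary $T$ with $TL_0$ close to $L_1$. These two types are the morphisms of $\LagRel$. Every $V$ has the split endomorphism
\[
S_V=\{(\Gamma x+r,\,y+r)\mid x,y\in L_V,\ r\in R_V\}.
\]

\begin{Definition}[Lagrangian category]
A \emph{Lagrangian category} is a class of Lagrangian relations between polarized super Hilbert spaces that contains $\LagRel$ and is closed under composition and direct sums.
\end{Definition}

Such a category is symmetric monoidal, since the structure maps of the direct sum are graphical. The category $\LagRel$ itself is not closed under direct sums, which is why \cite[Section~3.5]{Lud} equips the objects with fixed decompositions.

\subsection{Symbols}

For a polarized space $V$, define $q,p\colon V\to L_V$ by $q=P_{L_V}$ and $p=P_{L_V}\Gamma$. The map $(q,p)$ is surjective with kernel $R_V$, and
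\begin{equation}\label{EqPQ}
q^*q+p^*p\equiv1,\qquad q^*p+p^*q\equiv\Gamma .
\end{equation}
On a Lagrangian relation $L\colon V_0\to V_1$, we write $q_i$, $p_i$ for these maps applied to the component in $V_i$. We put
\[
\pi=(p_0,q_1),\qquad\rho=(q_0,p_1)\colon\ L\longrightarrow L_0\oplus L_1 .
\]
We call $L$ \emph{tame} if $\pi$ is Fredholm.

\begin{Lemma}\label{LemSymbol}
The following are equivalent: $L$ is tame; $\ran\pi$ has finite codimension; $\rho\equiv\Sigma\pi$ for some bounded $\Sigma$. In this case, there are bounded operators $\kappa=-\kappa^*$, $m$ and $\nu=-\nu^*$, unique modulo $\I$, such that on $L$
\begin{equation}\label{EqSymbol}
q_0\equiv\kappa p_0+m^*q_1,\qquad p_1\equiv mp_0+\nu q_1 .
\end{equation}
Moreover, $L$ is split if and only if it is tame and $\kappa,m,\nu\in\I$.
\end{Lemma}

\begin{proof}
Up to unitaries, $\pi$ and $\rho$ are the restrictions to $L$ of the projections onto $S=\Gamma L_0\oplus L_1$ and $\Gamma S$. Thus $\ker\pi^*\cong L^\perp\cap S$ and $\Gamma\ker\pi=L^\perp\cap(\Gamma S)^\perp$. As $S$ has finite codimension in $(\Gamma S)^\perp$, one of these kernels is finite-dimensional if and only if the other is. An operator range of finite codimension is closed, so the first two conditions are equivalent. They imply the third, with $\Sigma$ unique modulo $\I$. Conversely, the third condition and \eqref{EqPQ} give $\pi^*(1+\Sigma^*\Sigma)\pi\equiv1$. Then $\pi$ has closed range and finite-dimensional kernel, and hence is Fredholm.

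With $\eta=\diag(-1,1)$, isotropy and \eqref{EqPQ} give $\pi^*\eta\rho+\rho^*\eta\pi\equiv0$. So $\eta\Sigma$ is skew-adjoint modulo $\I$, which is \eqref{EqSymbol}. Finally, $\rho\equiv0$ means $(1-P_S)P_L\equiv0$. Conjugating by $\Gamma$ turns this into $P_S(1-P_L)\equiv0$, and the two congruences together are equivalent to $P_L\equiv P_S$.
\end{proof}

We call $(\kappa,m,\nu)$ the \emph{symbol} of $L$. It is the Potapov transform of \cite{Ner}, taken modulo $\I$. If $\tilde L_V$ is another representative of the polarization, then $j=\tilde q|_{L_V}$ is unitary modulo $\I$, with $\tilde q\equiv jq$ and $\tilde p\equiv jp$. So tameness does not depend on the representatives, and the symbol changes only by these identifications. In particular, symbols are compatible with direct sums.

\begin{Example}\label{ExSymbols}
A graphical relation $\graph(T)$ has symbol $(0,T|_{L_0},0)$ if we choose $L_1=TL_0$. Every unitary $m$ of $L_V$ arises in this way, from $T=m\oplus\Gamma m\Gamma\oplus1_{R_V}$. More generally, every triple $(\kappa,m,\nu)$ on $L_V$ with $\kappa$ and $\nu$ skew-adjoint is the symbol of an endomorphism, namely
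\[
\big\{(\Gamma x+\kappa x+m^*y+r,\ y+\Gamma(mx+\nu y)+r)\mid x,y\in L_V,\ r\in R_V\big\}.
\]
This is Lagrangian by Lemma~\ref{LemGraph}, applied to $G=S_V$.
\end{Example}

\begin{Lemma}\label{LemComposition}
Let $L\colon V_0\to V_1$ and $M\colon V_1\to V_2$ be tame, with symbols $(\kappa,m,\nu)$ and $(\kappa',m',\nu')$. Then $1-\kappa'\nu$ is Fredholm if and only if $(L,M)$ is a Fredholm pair and $M\circ L$ is tame. In this case, if $X$ is an inverse of $1-\kappa'\nu$ modulo $\I$, the symbol of $M\circ L$ is
\begin{equation}\label{EqCompositionSymbol}
\big(\kappa+m^*X\kappa'm,\ \ m'X^*m,\ \ \nu'+m'\nu Xm'^*\big).
\end{equation}
\end{Lemma}

\begin{proof}
Consider $\Phi=(\sigma,p_0,q_2)\colon L\oplus M\to V_1\oplus L_0\oplus L_2$. It is Fredholm if and only if $\ran\sigma$ has finite codimension and $(p_0,q_2)$ is Fredholm on $\ker\sigma$. By Lemma~\ref{LemFredholm}, this says that the pair is Fredholm and $M\circ L$ is tame.

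On the other hand, write $p_1'$, $q_1'$ for the maps belonging to $M$. Up to finite-dimensional spaces, $(p_0,q_1,p_1',q_2)$ are coordinates on $L\oplus M$, and $(q,p)$ are coordinates on $V_1$. By \eqref{EqSymbol},
\[
q\sigma\equiv q_1-\kappa'p_1'-m'^*q_2,\qquad p\sigma\equiv mp_0+\nu q_1-p_1' .
\]
So $\Phi$ is block triangular modulo $\I$, with diagonal blocks the identity and $\left(\begin{smallmatrix}1&-\kappa'\\\nu&-1\end{smallmatrix}\right)$. It is therefore Fredholm if and only if $1-\kappa'\nu$ is.

On $\ker\sigma$, the displayed congruences give $q_1\equiv X(\kappa'mp_0+m'^*q_2)$. Insert this into $q_0\equiv\kappa p_0+m^*q_1$ and $p_2\equiv m'(mp_0+\nu q_1)+\nu'q_2$. The resulting congruences descend to $M\circ L$, since $\ker\sigma\to M\circ L$ has a bounded right inverse. Reading off the coefficients gives \eqref{EqCompositionSymbol}.
\end{proof}

\begin{Proposition}\label{PropTame}
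In a Lagrangian category, all composable pairs are Fredholm and all morphisms are tame.
\end{Proposition}

\begin{proof}
A grading-preserving unitary $g\equiv1$ has a graphical graph. So for a composable pair in the category, all relations $N_g$ in Proposition~\ref{PropConverse}\,(b) are morphisms, and the pair is Fredholm.

Let $L\colon V_0\to V_1$ be a morphism. We have $\ran S_V=\ker p$ and $\dom S_V=\ker q$. Apply Lemma~\ref{LemFredholm} to the Fredholm pairs $(S_{V_0},L)$ and $(L\circ S_{V_0},S_{V_1})$. It shows that $p_0(L)$ has finite codimension in $L_0$, and that $q_1(L\cap\ker p_0)$ has finite codimension in $L_1$. Hence $\ran\pi$ has finite codimension, and $L$ is tame.
\end{proof}

\subsection{The classification}

We now pass to operators modulo compact operators. Thus ``invertible'' means Fredholm and $\spec$ is the essential spectrum. In the real case, we first complexify. For a tame relation $L$ with symbol $(\kappa,m,\nu)$, put
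\[
k_L=-i\kappa,\qquad m_L=m,\qquad h_L=-i\nu .
\]
The elements $k_L$ and $h_L$ are self-adjoint, and their spectra are symmetric about zero if $\K=\R$. For self-adjoint $x$ on $L_0$ with $1+k_Lx$ invertible, define
\[
f_L(x)=h_L+m_L\,x(1+k_Lx)^{-1}m_L^* .
\]
The condition in Lemma~\ref{LemComposition} becomes invertibility of $1+k_Mh_L$, and \eqref{EqCompositionSymbol} gives
\begin{equation}\label{EqHK}
h_{M\circ L}=f_M(h_L),\qquad k_{M\circ L}=k_L+m_L^*(1+k_Mh_L)^{-1}k_Mm_L .
\end{equation}

\begin{Definition}
Let $I\subset\R$ be an interval containing $0$, with $I=-I$ if $\K=\R$. It may be a point or unbounded, and it need not contain its endpoints. Let $\LagRel_I$ be the class of tame relations $L$ such that
\[
1+\lambda k_L\text{ is invertible and }\spec f_L(\lambda)\subset I\qquad\text{for all }\lambda\in I .
\]
\end{Definition}

\begin{Theorem}\label{ThmClassification}
\leavevmode
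\begin{enumerate}
\item[(a)] Each $\LagRel_I$ is a Lagrangian category.
\item[(b)] Every Lagrangian category is contained in some $\LagRel_I$.
\item[(c)] If $\LagRel_I\subset\LagRel_{I'}$, then $I=I'$.
\end{enumerate}
Hence $I\mapsto\LagRel_I$ is a bijection onto the maximal Lagrangian categories.
\end{Theorem}

For the proof, we first extend the defining condition from scalars to operators.

\begin{Lemma}\label{LemMonotone}
Let $M\in\LagRel_I$ and let $x$ be self-adjoint with $\spec x\subset I$. Then $1+k_Mx$ is invertible and $\spec f_M(x)\subset I$.
\end{Lemma}

\begin{proof}
Write $k=k_M$, and choose $\alpha\le0\le\beta$ in $I$ with $\alpha\le x\le\beta$. The elements $1+\lambda k$ are invertible for all $\lambda\in[\alpha,\beta]$, hence positive. Put $\tilde k=k(1+\alpha k)^{-1}$ and $y=x-\alpha$. The element
\[
1+(\beta-\alpha)\tilde k=(1+\beta k)(1+\alpha k)^{-1}
\]
is positive and invertible, so $(\beta-\alpha)\tilde k\ge-\tau$ for some $\tau\in[0,1)$. As $0\le y\le\beta-\alpha$, we get $y^{1/2}\tilde ky^{1/2}\ge-\tau$. Hence $1+\tilde ky$ is invertible, and so is $1+kx=(1+\alpha k)(1+\tilde ky)$.

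This argument applies on the whole order interval between $\alpha$ and $\beta$. There, the derivative of $x\mapsto x(1+kx)^{-1}$ in a direction $z\ge0$ is $(1+xk)^{-1}z(1+kx)^{-1}\ge0$. Integrating along segments gives $f_M(\alpha)\le f_M(x)\le f_M(\beta)$. The outer two elements have spectrum in the interval $I$, so the middle one does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmClassification}]
(a) Split relations have $k=0$ and $f(\lambda)=0$. Graphical relations have $k=0$ and $f(\lambda)=\lambda$. Closure under direct sums is clear. For composition, we may assume $\K=\C$, since complexification commutes with composition and symbols.

Let $L\colon V_0\to V_1$ and $M\colon V_1\to V_2$ be in $\LagRel_I$. As $h_L=f_L(0)$ has spectrum in $I$, Lemma~\ref{LemMonotone} shows that $1+k_Mh_L$ is invertible. So $M\circ L$ is a tame Lagrangian relation. For $\lambda\in I$, consider
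\[
\begin{pmatrix}1+\lambda k_L&-\lambda m_L^*\\k_Mm_L&1+k_Mh_L\end{pmatrix}.
\]
Both diagonal entries are invertible. By \eqref{EqHK}, the two Schur complements are $1+k_Mf_L(\lambda)$ and $1+\lambda k_{M\circ L}$. The first is invertible by Lemma~\ref{LemMonotone}, hence so is the second.

Let $E_\lambda$ be an endomorphism of $V_0$ with $(k,m,h)=(0,0,\lambda)$, as in Example~\ref{ExSymbols}. Computing $h_{M\circ L\circ E_\lambda}$ from \eqref{EqHK} with both bracketings gives $f_{M\circ L}(\lambda)=f_M(f_L(\lambda))$. By Lemma~\ref{LemMonotone}, this has spectrum in $I$.

(b) Let $\mathcal C$ be a Lagrangian category. Its morphisms are tame by Proposition~\ref{PropTame}, so we can define
\[
I=\{0\}\cup\bigcup_{L\in\mathcal C}\spec h_L .
\]
This set is symmetric if $\K=\R$. Let $L\colon V_0\to V_1$ and $M\colon V\to V_2$ be any two morphisms of $\mathcal C$, and let $t\colon L_1\to L_V$ be a contraction. We claim that
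\begin{equation}\label{EqClaim}
1+k_Mx\text{ is invertible and }\spec f_M(x)\subset I\qquad\text{for }x=th_Lt^* .
\end{equation}
By Example~\ref{ExSymbols}, there is a graphical endomorphism $T$ of $V_1\oplus V$ whose symbol has as middle entry the unitary
\[
\begin{pmatrix}(1-t^*t)^{1/2}&-t^*\\t&(1-tt^*)^{1/2}\end{pmatrix}.
\]
By \eqref{EqHK}, the morphism $L'=(S_{V_1}\oplus\id_V)\circ T\circ(L\oplus\id_V)$ has $h_{L'}=0\oplus x$. Its composition with $\id_{V_1}\oplus M$ lies in $\mathcal C$. So Proposition~\ref{PropTame} and Lemma~\ref{LemComposition} show that $1+k_Mx$ is invertible, and that this composition has $h=0\oplus f_M(x)$. This proves \eqref{EqClaim}.

We deduce that, for $\lambda\in I$ and $s\in[0,1]$,
\begin{equation}\label{EqScalar}
1+s\lambda k_M\text{ is invertible and }\spec f_M(s\lambda)\subset I .
\end{equation}
If $\lambda=0$ or $\dim L_V<\infty$, this only says $\spec h_M\subset I$. Otherwise, choose $L\in\mathcal C$ with $\lambda\in\spec h_L$, a representative $\nu$ of $ih_L$ as in Lemma~\ref{LemSymbol}, and an orthonormal basis $(\epsilon_n)$ of $L_V$.

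If $\K=\C$, take an orthonormal sequence $e_n\in L_1$ with $\sum\|(\nu-i\lambda)e_n\|<\infty$. Let $te_n=\sqrt s\,\epsilon_n$, and let $t$ vanish on the orthogonal complement of the $e_n$. Then $th_Lt^*=s\lambda$ modulo compact operators, and \eqref{EqClaim} gives \eqref{EqScalar}.

If $\K=\R$, then $\lambda^2$ lies in the essential spectrum of $-\nu^2$. For $n\ge1$, choose inductively a unit vector $e_n$ with $\|(\nu^2+\lambda^2)e_n\|\le2^{-n}\lambda^2$, orthogonal to $e_j$, $\nu e_j$ and $\nu^2e_j$ for all $j<n$. Put $e_n'=\nu e_n/\|\nu e_n\|$. The vectors $e_n$, $e_n'$ form an orthonormal system, and both $\nu e_n-|\lambda|e_n'$ and $\nu e_n'+|\lambda|e_n$ are $O(2^{-n})$. Define $t\colon L_1\to L_V\oplus L_V$ by $te_n=\sqrt s(\epsilon_n,0)$ and $te_n'=\sqrt s(0,\epsilon_n)$, and by zero on the complement. Then
\[
th_Lt^*=s|\lambda|\begin{pmatrix}0&i\\-i&0\end{pmatrix}
\]
modulo compact operators. A scalar unitary $2\times2$ matrix conjugates this to $\diag(s\lambda,-s\lambda)$ and leaves the symbol of $M\oplus M$ unchanged. So \eqref{EqClaim}, applied to $M\oplus M$, gives \eqref{EqScalar}.

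Now take $M=\id_V$ with $\dim L_V=\infty$ in \eqref{EqScalar}. We get $s\lambda\in I$, so $I$ is an interval. The case $s=1$ of \eqref{EqScalar} then says $\mathcal C\subset\LagRel_I$.

(c) Let $\dim L_V=\infty$, and let $J$ be a skew-adjoint unitary on $L_V$, with $J=i$ if $\K=\C$. For $\lambda\ne0$, an endomorphism with symbol $(0,0,\lambda J)$ lies in $\LagRel_I$ if and only if $\lambda\in I$. One with symbol $(-J/\lambda,0,0)$ lies in $\LagRel_I$ if and only if $\lambda\notin I$. Both exist by Example~\ref{ExSymbols}. So the assumed inclusion gives $I\subset I'$ and $\R\setminus I\subset\R\setminus I'$.
\end{proof}

\begin{Remark}
The extreme cases are $\LagRel_{\{0\}}$, the tame relations with $\nu$ compact, and $\LagRel_\R$, those with $\kappa$ compact. Both contain the tame relations with $\kappa\equiv0$ and $\nu\equiv0$, which are the analogue in our setting of Neretin's category \cite{Ner}. By \eqref{EqCompositionSymbol}, these form a Lagrangian category in which the split relations are a two-sided ideal. It is the largest one with this property. Indeed, in any Lagrangian category, $L\circ S_{V_0}$ and $S_{V_1}\circ L$ have symbols $(0,0,\nu)$ and $(\kappa,0,0)$, so they are split only if $\nu,\kappa\in\I$.
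\end{Remark}

\end{document}
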